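\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Necessary and sufficient conditions for the solvability\\ of nonlinear parabolic equations via majorant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the nonlinear parabolic integral equations of Ishige, Kawakami, and Okabe under one
scale-invariant condition on the free evolution of the initial datum, which contains their four
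Morrey type conditions. We also prove converses. For $\partial_tu+(-\Delta)^{d/2}u=|u|^p$, with any
$d>0$, any $p>1$, and any finite or infinite time interval, the condition is necessary and sufficient,
up to a constant factor, for solvability with a nonnegative measure as datum, and for solvability with
both $\phi$ and $-\phi$ as data when $\phi$ is a distribution. Neither the kernel nor the solution is
assumed to be positive. For nonlinearities involving derivatives we prove converses in a natural class of solutions.
\end{abstract}

\section{Introduction}
Let $N\ge1$ and $\ell,m\in\{0,1,\dots\}$. Let $P$ be a real homogeneous polynomial of degree $\ell$,
with $P=1$ if $\ell=0$. We study the integral equation
\begin{equation}\tag{I}
u(t)=S(t)\phi+\int_0^tP(\partial_x)S(t-s)F[u](s)\,ds,
\end{equation}
where
$$
[S(t)\phi](x):=\int_{\R^N}G(x,y,t)\phi(y)\,dy,\qquad F[u](x,t):=F(x,t,u,\dots,\nabla^mu).
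$$
Following Ishige, Kawakami, and Okabe \cite{IKO2}, we impose the following condition on the kernel,
for some $T_*\in(0,\infty]$, $d>\ell+m$, and $L>0$.
\begin{itemize}
\item[(G)] For $0\le j\le\ell+m$, the derivative $\nabla_x^jG$ is continuous in $\R^{2N}\times(0,T_*)$ and
$$
|\nabla_x^jG(x,y,t)|\le C_G\,t^{-\frac{N+j}{d}}\big(1+t^{-\frac1d}|x-y|\big)^{-N-L}.
$$
Moreover, $G(x,z,t)=\int_{\R^N} G(x,y,t-s)G(y,z,s)\,dy$ for $0<s<t<T_*$.
\end{itemize}
The main example is the kernel $G_d(x-y,t)$ of $\exp(-t(-\Delta)^{d/2})$, for which $T_*=\infty$ and $L=d$.
It changes sign when $d>2$. The aim of this paper is to identify the initial data for which (I) is solvable.

We recall what is known, mainly for the model problem
\begin{equation}\tag{S}
\partial_tu+(-\Delta)^{\frac d2}u=|u|^p\quad\mbox{in }\R^N\times(0,T),\qquad u(0)=\phi,
\end{equation}
and its variant with $|u|^{p-1}u$.
\begin{itemize}
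\item[(a)] Equation (I) was solved in \cite[Theorems 1.2--1.5]{IKO2} under four Morrey or Orlicz--Morrey
conditions on $|\phi|$ or on the modulus of its derivatives. For particular equations, further sufficient conditions
are available in Besov--Morrey spaces \cite{KY,Z}, weak Zygmund type spaces \cite{IIK}, and Besov spaces \cite{AB,MYZ}.
\item[(b)] For $\phi\ge0$, necessary bounds on the mass of $\phi$ in balls were proved for $0<d\le2$ in
\cite{BP,HI} and for even $d$ in \cite{IKO1}. If $p\ge1+d/N$, they do not match the conditions in (a).
\item[(c)] For $d=2$, nonnegative data of nonnegative solutions are characterized by capacities
(Baras and Pierre \cite{BP}, Nguyen \cite{N}). The closest work to ours is that of Diebou and Phuc \cite{DP}.
For $d=2$, $T=\infty$, and $p>1+2/N$, they solve the problem when the measure $|S(t)\phi|^p\,dx\,dt$ satisfies a
capacitary inequality with a small constant. They prove necessity when the datum and the solution are nonnegative.
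A condition of this kind was used earlier by Lemari\'e-Rieusset \cite{LR} for quadratic nonlinearities
and fractional diffusion.
\end{itemize}
We obtain a sufficient condition of the strength of (c) in the generality of (a), both locally and globally in time.
We then prove its necessity for kernels, solutions, and data that change sign.
To our knowledge, the converse for sign-changing data is new even for $d=2$.

We fix some notation. Throughout the paper $T\in(0,T_*]$ and
$$
r:=t^{1/d},\qquad\rho:=s^{1/d},\qquad R:=T^{1/d},\qquad\Omega_T:=\R^N\times[0,T).
$$
A \emph{cube} $Q$ is a half-open cube in $\R^N$ parallel to the axes, whose side length $\sigma_Q$ is at most $R$.
We write $\D(Q)$ for the family of its dyadic subcubes, including $Q$, and set $\wh Q:=Q\times[0,\sigma_Q^d)$.

An \emph{initial datum} is a signed Radon measure $\phi$ with $\sup_x|\phi|(B(x,1))<\infty$.
If $G=G_d$, we also allow finite sums of derivatives of such measures.

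\begin{definition}
A function $u$ is a solution to {\rm(I)} in $\Omega_T$ if it satisfies {\rm(I)} in $\R^N\times(0,T)$ and,
for $0<\tau<T'<T$, the functions $u,\dots,\nabla^mu$ are bounded and continuous in $\R^N\times[\tau,T']$ and
$\sup_x\int_0^{T'}\int_{B(x,1)}|F[u]|\,dy\,ds<\infty$.
\end{definition}

Our structure condition is the following.
\begin{itemize}
\item[(F)] $F$ is continuous for $t>0$, and there exist $n\in\{0,\dots,m\}$, $p>1$, and $b\in\R$ such that
$$
|F(x,t,z_0,\dots,z_m)|\le t^b\max_{n\le j\le m}\big(r^j|z_j|\big)^p .
$$
If $n\ge1$, then $G$ depends on $x$ and $y$ only through $x-y$.
\end{itemize}
The bound $|F|\le t^A\prod_{j\ge n}|z_j|^{p_j}$ of \cite{IKO2} implies ours with $p=\sum p_j$ and $b=A-\sum jp_j/d$.
The last requirement in (F) is also used in \cite[(3.12)]{IKO2}, where $n$ derivatives are moved from $G$ to $\phi$. Set
$$
a:=\frac{d(1+b)-\ell}{p-1},\qquad\beta:=N+\ell-a,\qquad\kappa:=(a-\ell)(p-1).
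$$
The exponent $r_n$ of \cite{IKO2} equals $N/(a+n)$. We shall often use the identities
\begin{equation}\label{exp}
t^br^{-a(p-1)}=t^{-1}r^\ell,\qquad t^br^{-\ell p}=t^{-1}r^\kappa .
\end{equation}

\begin{definition}
For a nonnegative measure $\nu$ on $\Omega_T$, let $[\nu]_T$ be the least $\gamma\in[0,\infty]$ such that
\begin{equation}\label{test}
\sum_{Q'\in\D(Q)}\sigma_{Q'}^{-\beta(p-1)}\nu(\wh{Q'})^p\le\gamma^{p-1}\nu(\wh Q)<\infty
\quad\mbox{for all cubes }Q.
\end{equation}
For a nonnegative measure $\mu$ on $\R^N$, set $[\mu]_T:=[\mu\otimes\delta_0]_T$. For an initial datum $\phi$, set
$$
\omega_\phi:=t^b\big(r^n|\nabla^nS(t)\phi|\big)^p\,dx\,dt,\qquad
\|\phi\|_{X_T}:=\left\{\begin{array}{ll}
[\omega_\phi]_T^{1/p}&\mbox{if }a\ge\ell,\vspace{3pt}\\
\displaystyle\sup_{0<t<T}r^{a+n}\|\nabla^nS(t)\phi\|_{L^\infty}&\mbox{if }a<\ell.
\end{array}\right.
$$
For a function $f$ on $\Omega_T$, set
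$$
\|f\|_{Y_T}:=\big\|t\,r^{a-\ell}f\big\|_{L^\infty(\Omega_T)}+\sup_Q\sigma_Q^{-\beta}\int_{\wh Q}|f|\,dx\,dt .
$$
\end{definition}
Inequality \eqref{test} is a testing condition of Kerman--Sawyer type \cite{KS}.
We first state the existence results. In all statements, the constants do not depend on $T$, the data, or $M$.

\begin{theorem}\label{T1}
Assume {\rm(G)} and {\rm(F)}. There exist $\gamma,C>0$ such that, if $\|\phi\|_{X_T}\le\gamma$,
then {\rm(I)} has a solution $u$ in $\Omega_T$ with
$$
|\nabla^ju(x,t)|\le C\|\phi\|_{X_T}\,t^{-\frac{a+j}{d}}\quad(n\le j\le m),\qquad
\|F[u]\|_{Y_T}\le C\|\phi\|_{X_T}^p .
$$
\end{theorem}
Section~6 shows that this condition contains those of \cite{IKO2} and \cite{DP}.
In the borderline case $a=\ell$, cancellation in the kernel allows a weaker condition, as in Koch and Tataru \cite{KT}.

\begin{theorem}\label{T2}
Let $G=G_d$ with $d>\ell+m$, and assume {\rm(F)} with $a=\ell$, $n+\ell\ge1$, and $p\ge2$.
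Then Theorem~{\rm\ref{T1}} holds with $\|\phi\|_{X_T}$ replaced by
$$
\|\phi\|_{X'_T}:=\sup_Q\big(|Q|^{-1}\omega_\phi(\wh Q)\big)^{1/p}\le\|\phi\|_{X_T}.
$$
\end{theorem}
For the converses we need one more property of the kernel, which $G_d$ has for every $d>0$.
\begin{itemize}
\item[(G$_+$)] There exists $c_0>0$ such that $\int_{\R^N}G(x,y,t)\,dx\ge c_0$ for $y\in\R^N$ and $0<t<T_*$.
\end{itemize}

\begin{theorem}\label{T3}
Assume {\rm(G)} and {\rm(G$_+$)}. Let $\ell=m=n=0$ and $F=t^b|u|^p$, where $b>-1$ and $p>1$.
Let $\phi_1$ and $\phi_2$ be initial data whose sum is a nonnegative measure $\mu$ with $\sup_x\mu(B(x,1))<\infty$.
If {\rm(I)} has a solution in $\Omega_T$ for each of $\phi_1$ and $\phi_2$, then
$$
\|\phi_1\|_{X_T}+\|\phi_2\|_{X_T}+[\mu]_T\le C .
$$
\end{theorem}
Theorems~\ref{T1} and \ref{T3} give the following characterization.

\begin{corollary}\label{C1}
Let $G$ and $F$ be as in Theorem~{\rm\ref{T3}}. There exist $0<\gamma_1\le\gamma_2$ with the following properties.
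\begin{itemize}
\item[{\rm(a)}] Let $\phi$ be any initial datum. If $\|\phi\|_{X_T}\le\gamma_1$, then {\rm(I)} is solvable in $\Omega_T$
for both $\phi$ and $-\phi$. If $\|\phi\|_{X_T}>\gamma_2$, then it has no solution in $\Omega_T$ for at least one of them.
\item[{\rm(b)}] Let the initial datum be a nonnegative measure $\mu$. If $[\mu]_T\le\gamma_1$, then {\rm(I)} is solvable
in $\Omega_T$. If $[\mu]_T>\gamma_2$, then it is not.
\end{itemize}
\end{corollary}
When derivatives are present, we prove the converse for solutions obeying the bound on $F[u]$ given by Theorem~\ref{T1}.

\begin{theorem}\label{T4}
Assume {\rm(G)} and {\rm(F)}, and let $|F|=t^b(r^n|z_n|)^p$. Suppose that {\rm(I)} with datum $\phi_1$
has a solution $u_1$ in $\Omega_T$ with $\|F[u_1]\|_{Y_T}\le M$.
\begin{itemize}
\item[{\rm(a)}] If $a<\ell$, then $\|\phi_1\|_{X_T}\le C(M^{1/p}+M)$.
\item[{\rm(b)}] In the setting of Theorem~{\rm\ref{T2}}, $\|\phi_1\|_{X'_T}\le C(M^{1/p}+M)$.
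\item[{\rm(c)}] Let $a>\ell$. Assume {\rm(G$_+$)}, $F\ge0$, and $P(\xi)\ne0$ for $\xi\ne0$.
Suppose that there is also a solution $u_2$ in $\Omega_T$, with datum $\phi_2$ and $\|F[u_2]\|_{Y_T}\le M$.
Suppose that $\mu:=\phi_1+\phi_2$ is a nonnegative measure with $\mu(Q)\le M\sigma_Q^\beta$ for all cubes $Q$,
and that $\mu=0$ if $\ell\ge1$. Then
$$
\|\phi_1\|_{X_T}+\|\phi_2\|_{X_T}+[\mu]_T\le C(1+M).
$$
\end{itemize}
\end{theorem}

\begin{remark}\rm
(i) Both signs are needed in Corollary~\ref{C1}~(a), since (S) is globally solvable for every negative constant datum.
An a priori bound is needed in Theorem~\ref{T4}: if $G=G_d$, $\ell\ge1$, and $F=|u|^p$, then every constant is a solution.

(ii) We prove no converse when $a>\ell$ and $P$ is not elliptic, or when $a=\ell$ outside the setting of Theorem~\ref{T2}.
In particular, the case $a=\ell$, $1<p<2$ is left open. Theorem~\ref{T1} still applies in these cases.
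\end{remark}

We describe the proofs. In \cite{IKO1,IKO2} the kernel $G$ is dominated by a positive kernel with polynomial decay.
We instead dominate the Duhamel term by a potential whose kernel is a negative power of $r+\rho+|x-y|$.
Such quasi-metric kernels were studied by Kalton and Verbitsky \cite{KV}, and Proposition~\ref{P} adapts their
pointwise criterion (see also \cite{MV}). The converses rest on two observations.
First, $G$ becomes positive after averaging against a wide weight with polynomial decay.
Second, adding two solutions removes the sign-changing part of the data and leaves a nonnegative source.

The paper is organized as follows. Section~2 treats the majorant potential.
Sections~3 and 4 contain the existence proofs, and Section~5 contains the converses.
In Section~6 we compare our condition with earlier ones and discuss concrete equations.

\section{Majorant potential}
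The letters $C$ and $c$ denote positive constants that may change from line to line.
Nonnegative functions on $\Omega_T$ are identified with measures, and measures are extended by zero to $t\ge T$.
For a measure $\nu$ on $\Omega_T$, let $\nu_{<t}$ be the measure $E\mapsto\nu(E\times[0,t))$ on $\R^N$.
Convolutions are taken in $x$.

Set $\theta:=L/3$ and
$$
\eta(x):=c_\eta(1+|x|^2)^{-\frac N2-\theta},\qquad
\eta_\sigma(x):=\sigma^{-N}\eta(x/\sigma),\qquad K_\sigma(x):=(\sigma+|x|)^{-N-\theta},
$$
where $c_\eta$ is chosen so that $\int\eta\,dx=1$. By (G),
\begin{equation}\label{ker}
|\nabla_x^jG(x,y,t)|\le Cr^{-j}\eta_r(x-y),\qquad0\le j\le\ell+m.
\end{equation}
Clearly $\eta_\sigma\le C\sigma^\theta K_\sigma$. Both $\eta_\sigma(x)$ and $K_\sigma(x)$ change by a bounded factor
if $\sigma$ changes by a bounded factor or $x$ moves by $O(\sigma)$. Moreover,
\begin{equation}\label{conv}
\eta_\tau*\eta_\sigma\le C\eta_\sigma,\qquad
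\eta_\tau*K_\sigma\le C\tau^\theta K_\tau*K_\sigma\le CK_\sigma\qquad(0<\tau\le\sigma).
\end{equation}
For $|x|\le\sigma$, this follows by bounding the factor with index $\sigma$ by its supremum.
For $|x|>\sigma$, split the convolution integral into $|y|\ge|x|/2$ and $|x-y|\ge|x|/2$.

Define
$$
\K\nu(x,t):=\int_{\Omega_T}K_{r+\rho}(x-y)\,d\nu(y,s),\qquad V_\nu:=r^{\theta-\ell}\K\nu .
$$
Let $Q^+:=Q\times[(\sigma_Q/2)^d,\sigma_Q^d)$. Directly from the definition,
\begin{equation}\label{low}
\eta_r*\nu_{<t}\le Cr^\ell V_\nu,\qquad \nu(\wh Q)\le C\sigma_Q^{N+\ell}\inf_{Q^+}V_\nu .
\end{equation}
We also write $\Theta_\nu(x,\sigma):=\sigma^{-N}\nu(B(x,\sigma)\times[0,\sigma^d))$. By Fubini's theorem,
\begin{equation}\label{cake}
\K\nu(x,\sigma^d)\asymp\int_\sigma^\infty\tau^{-\theta}\Theta_\nu(x,\tau)\frac{d\tau}{\tau}.
\end{equation}

\begin{proposition}\label{P}
Let $a\ge\ell$ and $\gamma>0$. Let $\nu$ be a nonnegative measure on $\Omega_T$ such that
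\begin{align}
\label{H1}
\Theta_\nu(x,\sigma)&\le\gamma\sigma^{\ell-a},\\
\label{H2}
\int_{B(x,\sigma)}\int_0^\sigma\tau^\kappa\Theta_\nu(y,\tau)^p\frac{d\tau}{\tau}\,dy
&\le\gamma^{p-1}\int_{\Omega_T}\Big(1+\frac{\rho+|x-y|}{\sigma}\Big)^{-N-2\theta}d\nu(y,s)
\end{align}
for all $x\in\R^N$ and all finite $\sigma\in(0,R]$.
\begin{itemize}
\item[{\rm(a)}] In $\R^N\times(0,T)$ we have $V_\nu\le C\gamma r^{-a}$ and $\K(t^bV_\nu^p)\le C\gamma^{p-1}\K\nu$.
\item[{\rm(b)}] If $\omega$ is a nonnegative measure on $\Omega_T$ with $\K\omega\le\K\nu$ in $\R^N\times(0,T)$,
then $[\omega]_T\le C\gamma$.
\end{itemize}
Furthermore, every $\nu$ with $[\nu]_T<\infty$ satisfies \eqref{H1} and \eqref{H2} with $\gamma=C[\nu]_T$.
\end{proposition}
{\bf Proof.}
Write $g_x(\sigma):=\K\nu(x,\sigma^d)$, which is nonincreasing in $\sigma$.
By \eqref{H1} and a covering, $\Theta_\nu(x,\tau)\le C\gamma\min\{\tau,R\}^{\ell-a}$ for all $\tau>0$.
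Since $a\ge\ell$, \eqref{cake} gives
\begin{equation}\label{g}
g_x(\sigma)\le C\gamma\sigma^{\ell-a-\theta}\qquad(\sigma\le R).
\end{equation}
This is the first bound in (a).

Let $\lambda:=t^bV_\nu^p\,dx\,dt$ on $\Omega_T$. By \eqref{exp}, $\lambda$ is a constant multiple of
$r^{\kappa+\theta p}g_x(r)^p\,dx\,dr/r$. For $y\in B(x,\sigma)$ and $\rho<\sigma$, \eqref{cake} gives
\begin{equation}\label{split}
g_y(\rho)\le C\int_\rho^\sigma\tau^{-\theta}\Theta_\nu(y,\tau)\frac{d\tau}{\tau}+Cg_x(\sigma).
\end{equation}
We use Hardy's inequality in the form
$$
\int_0^\infty\rho^e\Big(\int_\rho^\infty\psi(\tau)\frac{d\tau}\tau\Big)^p\frac{d\rho}\rho
\le\Big(\frac pe\Big)^p\int_0^\infty\tau^e\psi(\tau)^p\frac{d\tau}\tau\qquad(e>0,\ \psi\ge0).
$$
Taking $e=\kappa+\theta p$ and using \eqref{H2}, we obtain, for $\sigma\le R$,
\begin{equation}\label{lam}
\sigma^{-\theta}\Theta_\lambda(x,\sigma)\le
C\gamma^{p-1}\int\frac{\sigma^\theta\,d\nu(y,s)}{(\sigma+\rho+|x-y|)^{N+2\theta}}
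+C\sigma^{\kappa+\theta(p-1)}g_x(\sigma)^p .
\end{equation}
We integrate \eqref{lam} over $(r,R)$ against $d\sigma/\sigma$. The first term contributes at most $C\gamma^{p-1}g_x(r)$.
For the second we use \eqref{split} with $y=x$ and upper limit $R$, and Hardy's inequality with $e=\kappa+\theta(p-1)$.
Its contribution is at most
$$
C\int_r^R\tau^{\kappa-\theta}\Theta_\nu(x,\tau)^p\frac{d\tau}{\tau}+CR^{\kappa+\theta(p-1)}g_x(R)^p
\le C\gamma^{p-1}g_x(r),
$$
by \eqref{H1}, \eqref{cake}, and \eqref{g}. The term containing $g_x(R)$ is absent if $R=\infty$.

If $R<\infty$, the range $\sigma>R$ remains. By \eqref{lam} and \eqref{g},
$\Theta_\lambda(y,R)\le C\gamma^{p-1}R^\theta g_y(R)$. Hence, by \eqref{cake} and \eqref{conv},
$$
\int_R^\infty\sigma^{-\theta}\Theta_\lambda(x,\sigma)\frac{d\sigma}\sigma
\le C[K_R*\lambda_{<T}](x)\le C[K_R*\Theta_\lambda(\cdot,R)](x)\le C\gamma^{p-1}g_x(R).
$$
Formula \eqref{cake} for $\lambda$ now yields $\K\lambda\le C\gamma^{p-1}\K\nu$, and (a) follows.

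To prove (b), set $\tilde\nu:=\omega+\gamma^{1-p}\lambda$. Then $V_{\tilde\nu}\le CV_\nu$ by (a).
Since $(N+\ell)p-\beta(p-1)=N+d(1+b)$, \eqref{low} gives, for every cube $Q$,
$$
\sigma_Q^{-\beta(p-1)}\tilde\nu(\wh Q)^p\le C\sigma_Q^{N+d(1+b)}\inf_{Q^+}V_\nu^p
\le C\lambda(Q^+)\le C\gamma^{p-1}\tilde\nu(Q^+).
$$
Fix $Q$ and write $\omega=\varphi\tilde\nu$ with $0\le\varphi\le1$.
Any two of the boxes $\wh{Q'}$, $Q'\in\D(Q)$, are nested or disjoint.
So the maximal operator ${\mathcal M}$ formed with $\tilde\nu$-averages over them is bounded in
$L^p(\wh Q,\tilde\nu)$, with norm at most $p/(p-1)$. The sets $(Q')^+\subset\wh{Q'}$ are pairwise disjoint. Therefore
\begin{align*}
\sum_{Q'\in\D(Q)}\sigma_{Q'}^{-\beta(p-1)}\omega(\wh{Q'})^p
&\le C\gamma^{p-1}\sum_{Q'\in\D(Q)}\tilde\nu((Q')^+)\Big(\frac{\omega(\wh{Q'})}{\tilde\nu(\wh{Q'})}\Big)^p\\
&\le C\gamma^{p-1}\int_{\wh Q}({\mathcal M}\varphi)^p\,d\tilde\nu
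\le C\gamma^{p-1}\int_{\wh Q}\varphi^p\,d\tilde\nu\le C\gamma^{p-1}\omega(\wh Q).
\end{align*}

Finally, let $[\nu]_T<\infty$. The term $Q'=Q$ in \eqref{test} gives $\nu(\wh Q)\le[\nu]_T\sigma_Q^\beta$, and hence \eqref{H1}.
Tile $\R^N$ by cubes of side $\sigma$. If $2^{-i-1}\sigma<\tau\le2^{-i}\sigma$, then $B(y,\tau)\times[0,\tau^d)$
is covered by at most $3^N$ boxes $\wh{Q'}$ of the $i$-th generation.
Since $\kappa-N(p-1)=-\beta(p-1)$, the left side of \eqref{H2} is at most $C$ times the sum of the left sides of
\eqref{test} over the tiles meeting $B(x,2\sigma)$. This gives \eqref{H2}. $\Box$\vspace{5pt}

In particular, if $a\ge\ell$ and $\omega\le\nu$, then $[\omega]_T\le C[\nu]_T$.

\section{Proof of Theorem~\ref{T1}}
Set $h(t):=S(t)\phi$ and
$$
\G f(t):=\int_0^tS(t-s)f(s)\,ds,\qquad u_f:=h+P(\partial)\G f,
$$
$$
H:=\max_{n\le j\le m}r^j|\nabla^jh|,\qquad U_f:=\max_{n\le j\le m}r^j|\nabla^jP(\partial)\G f|.
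$$
By (F), $|F[u_f]|\le t^b(H+U_f)^p$. For $0\le j\le m$, \eqref{ker} gives
$$
r^j|\nabla^jP(\partial)\G f|\le Cr^{-\ell}\eta_r*|f|_{<t}
+Cr^j\int_{t/2}^t(t-s)^{-\frac{\ell+j}{d}}\eta_{(t-s)^{1/d}}*|f(s)|\,ds .
$$
Recall that $\ell+j<d$. Tiling $\R^N$ by cubes of side $r$, we see that
$\eta_r*|f|_{<t}\le C\|f\|_{Y_T}r^{\ell-a}$. Hence
\begin{equation}\label{D1}
r^j|\nabla^jP(\partial)\G f|\le C\|f\|_{Y_T}r^{-a}\qquad(0\le j\le m).
\end{equation}
For $t/2<s<t$, \eqref{conv} gives $\eta_{(t-s)^{1/d}}*V_\nu(s)\le CV_\nu(t)$. Using also \eqref{low}, we obtain
\begin{equation}\label{D2}
U_f\le CV_\nu\qquad\mbox{if}\quad|f|\le t^{-1}r^\ell V_\nu\ \mbox{ and }\ \K|f|\le\K\nu .
\end{equation}

To treat $h$, we use the averaging operator
$$
\A f(t):=\frac1t\int_{t/4}^{t/2}\eta_r*f(s)\,ds .
$$
We have $\nabla^jh(t)=\nabla^{j-n}S(t-s)\nabla^nh(s)$ for $n\le j\le m$, by (G) and the last requirement in (F).
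Averaging in $s$ and applying Jensen's inequality, we get
\begin{equation}\label{mv}
H\le C\A(r^n|\nabla^nh|),\qquad t^bH^p\le C\A\omega_\phi .
\end{equation}
For $f\ge0$,
\begin{equation}\label{A}
\A f\le Ct^{-1}r^\ell V_f,\qquad\K(\A f)\le C\K f .
\end{equation}
The first bound follows from \eqref{low}. The second follows from Fubini's theorem, because
$$
\int_{2s}^{4s}K_{r+\tau^{1/d}}*\eta_{\tau^{1/d}}\,\frac{d\tau}{\tau}\le CK_{r+\rho}.
$$

\begin{lemma}\label{fix}
Let $\CC$ be a nonempty convex bounded subset of $Y_T$. Assume that
$\{t\,r^{a-\ell}f:f\in\CC\}$ is weak-$*$ closed in $L^\infty(\Omega_T)$ and that
\begin{equation}\label{tight}
\lim_{\delta\to0}\sup_{f\in\CC}\int_0^\delta\int_{\R^N}\eta(y)|f(y,s)|\,dy\,ds=0 .
\end{equation}
If $F[u_f]\in\CC$ for all $f\in\CC$, then {\rm(I)} has a solution $u=u_f$ with $F[u]=f\in\CC$.
\end{lemma}
{\bf Proof.}
Let $f\in\CC$. By \eqref{D1}, the derivatives $\nabla^ju_f$, $j\le m$, are bounded on compact subintervals of $(0,T)$.
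They are continuous: the part of the Duhamel integral over $(0,t-\epsilon)$ is continuous by dominated convergence,
and the rest tends to zero locally uniformly as $\epsilon\to0$.

In the stated weak-$*$ topology, $\CC$ is compact and metrizable. Let $f_k\to f$ in $\CC$, and fix $(x,t)$.
The kernel of $\nabla^jP(\partial)\G$ is integrable over $\R^N\times(\delta,t)$,
and for $s<t/2$ it is bounded by a multiple of $\eta(y)$.
By \eqref{tight}, it follows that $\nabla^ju_{f_k}(x,t)\to\nabla^ju_f(x,t)$.
Thus $F[u_{f_k}]\to F[u_f]$ pointwise, and hence weakly-$*$.
The Schauder--Tychonoff theorem gives a fixed point of $f\mapsto F[u_f]$. $\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T1}.}
Let $\varepsilon:=\|\phi\|_{X_T}$. For a constant $\Gamma$ to be chosen, set $\Gamma':=1+\Gamma^p\varepsilon^{p(p-1)}$.

Let $a<\ell$. Then $H\le C\varepsilon r^{-a}$ by \eqref{mv}.
Let $\CC$ be the set of $f$ with $|f|\le\Gamma\varepsilon^pt^{-1}r^{\ell-a}$.
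This majorant is integrable at $t=0$, so \eqref{tight} holds and $\|f\|_{Y_T}\le C\Gamma\varepsilon^p$ on $\CC$.
By \eqref{D1} and \eqref{exp},
$$
|F[u_f]|\le C_1\Gamma'\varepsilon^pt^{-1}r^{\ell-a}.
$$
Take $\Gamma=2C_1$, and take $\gamma$ so small that $\Gamma'\le2$. Then Lemma~\ref{fix} applies.

Let $a\ge\ell$, and write $\omega:=\omega_\phi$ and $V:=V_\omega$.
Since $[\omega]_T=\varepsilon^p$, Proposition~\ref{P} and \eqref{exp} give
$$
V\le C\varepsilon^pr^{-a},\qquad t^bV^p\le C\varepsilon^{p(p-1)}t^{-1}r^\ell V,\qquad
\K(t^bV^p)\le C\varepsilon^{p(p-1)}\K\omega .
$$
By \eqref{mv} and \eqref{A}, $t^bH^p\le Ct^{-1}r^\ell V$ and $\K(t^bH^p)\le C\K\omega$.
In particular, $H\le C\varepsilon r^{-a}$. Therefore $f_0:=t^b(H+\Gamma V)^p$ satisfies
$$
f_0\le C\Gamma't^{-1}r^\ell V,\qquad\K f_0\le C\Gamma'\K\omega .
$$
Together with \eqref{low}, this implies $\|f_0\|_{Y_T}\le C\Gamma'\varepsilon^p$.
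Let $\CC$ be the set of $f$ with $|f|\le f_0$. Then \eqref{tight} holds by dominated convergence,
and \eqref{D2} gives $U_f\le C_1\Gamma'V$ on $\CC$.
Choose $\Gamma=2C_1$ and $\gamma$ as before. Then $U_f\le\Gamma V$, so $|F[u_f]|\le f_0$, and Lemma~\ref{fix} applies.

In both cases, the bounds on $u$ follow from $H\le C\varepsilon r^{-a}$ and \eqref{D1}. $\Box$

\section{Proof of Theorem~\ref{T2}}
Here $\beta=N$ and $\kappa=0$. We use the standard bounds
\begin{equation}\label{Gd}
|\nabla^kG_d(x,t)|\le C_k\,t\,(r+|x|)^{-N-d-k}\qquad(k\ge0).
\end{equation}
By scaling, they imply $\|\nabla^k\partial_tG_d(t)\|_{L^1}\le Ct^{-1-k/d}$.
The next lemma is a version of the key estimate of \cite{KT}.

\begin{lemma}\label{KTL}
In the setting of Theorem~{\rm\ref{T2}}, let $\|f\|_{Y_T}\le M$ and $Z_f:=r^\ell U_f$. Then $Z_f\le CM$ and
$$
\int_0^\delta\eta_\sigma*Z_f(t)^2\,\frac{dt}t\le CM\,\eta_\sigma*|f|_{<\delta}
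\qquad(0<\delta\le\sigma^d\le T,\ \sigma<\infty).
$$
\end{lemma}
{\bf Proof.}
The first bound is \eqref{D1}. For the second we may assume that $f=0$ for $t\ge\delta$.

Suppose first that $f\in L^1$, and set $\psi:=\int_0^\delta S(s)f(s)\,ds$.
Expanding $\psi^2$, ordering the two time variables, and using \eqref{conv}, we get
$$
\|\psi\|_{L^2}^2\le C\int_0^\delta\int_{\R^N}|f(s)|\,\big(\eta_\rho*|f|_{<s}\big)\,dy\,ds\le CM\|f\|_{L^1}.
$$
We have $Z_f\le C(Z_1+Z_2)$, where, with sums over $n+\ell\le k\le m+\ell$,
$$
Z_1:=\sum_kr^k|\nabla^k(\G f(t)-S(t)\psi)|,\qquad Z_2:=\sum_kr^k|\nabla^kS(t)\psi| .
$$
Since $k\ge1$, Plancherel's theorem gives $\iint Z_2^2\,dx\,dt/t\le C\|\psi\|_{L^2}^2$. Next,
$$
\big\|\chi_{\{s<t\}}\nabla^kG_d(t-s)-\nabla^kG_d(t+s)\big\|_{L^1}\le C
\left\{\begin{array}{ll}
s^{-k/d}&(t<s),\\ (t-s)^{-k/d}&(s<t<2s),\\ s\,t^{-1-k/d}&(t>2s).
\end{array}\right.
$$
As $1\le k<d$, the integral of the right side against $r^k\,dt/t$ is bounded uniformly in $s$.
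Hence $\iint Z_1\,dx\,dt/t\le C\|f\|_{L^1}$.
Since $Z_f\le CM$ for $t<\delta$, we have $Z_f^2\le CMZ_1+CZ_2^2$ there. Thus
\begin{equation}\label{L2}
\int_0^\delta\int_{\R^N}Z_f^2\,dx\,\frac{dt}t\le CM\|f\|_{L^1}.
\end{equation}

In general, fix $z\in\R^N$ and write $f=f'+f''$, where $f':=f\chi_{B(z,2\sigma)}$.
Set $E:=[\eta_\sigma*|f|_{<\delta}](z)$. Then $\|f'\|_{L^1}\le C\sigma^NE$.
In $B(z,\sigma)\times(0,\delta)$ we have $Z_{f''}\le CM$ and, by \eqref{Gd}, $Z_{f''}\le Ct\sigma^{-d}E$.
Applying \eqref{L2} to $f'$, we obtain
$$
\sigma^{-N}\int_0^\delta\int_{B(z,\sigma)}Z_f^2\,dx\,\frac{dt}t\le CM[\eta_\sigma*|f|_{<\delta}](z).
$$
Convolution with $\eta_\sigma$ in $z$ completes the proof. $\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Let $\varepsilon:=\|\phi\|_{X'_T}$ and $\omega:=\omega_\phi$. By \eqref{mv} and \eqref{conv}, for $\delta\le\sigma^d\le T$,
$$
t^bH^p\le C\varepsilon^pt^{-1},\qquad
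\eta_\sigma*(t^bH^p)_{<\delta}\le C\eta_\sigma*\omega_{<\delta}\le C\varepsilon^p .
$$
Let $\CC$ be the set of $f$ such that $|f|\le\Gamma\varepsilon^pt^{-1}$ and
$\eta_\sigma*|f|_{<\delta}\le\Gamma\eta_\sigma*\omega_{<\delta}$ for all such $\delta$ and $\sigma$.
This set is convex, is weak-$*$ closed by lower semicontinuity, and satisfies \eqref{tight}.
On it, $\|f\|_{Y_T}\le C\Gamma\varepsilon^p$. By \eqref{exp} and $p\ge2$,
$$
|F[u_f]|\le Ct^bH^p+Ct^{-1}Z_f^p\le Ct^bH^p+C(\Gamma\varepsilon^p)^{p-2}t^{-1}Z_f^2 .
$$
By Lemma~\ref{KTL}, $F[u_f]$ satisfies both inequalities defining $\CC$ with $\Gamma$ replaced by
$C_1(1+\Gamma^p\varepsilon^{p(p-1)})$. We conclude as in the proof of Theorem~\ref{T1}. $\Box$

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}
The following lemma replaces the positivity of $G$.

\begin{lemma}\label{pos}
Assume {\rm(G)} and {\rm(G$_+$)}. There exists $\Lambda_0\ge1$ such that
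$$
\int_{\R^N}\eta_\sigma(z-x)G(x,y,t)\,dx\ge\frac{c_0}2\,\eta_\sigma(z-y)
$$
for $y,z\in\R^N$, $0<t<T_*$, and $\sigma\ge\Lambda_0r$.
\end{lemma}
{\bf Proof.}
Let $\epsilon:=r/\sigma\le1$. If $|x-y|\le\sqrt\epsilon\,\sigma$, then
$$
|\eta_\sigma(z-x)-\eta_\sigma(z-y)|\le C\sqrt\epsilon\,\eta_\sigma(z-y),
$$
because $\nabla\log\eta$ is bounded. Otherwise $|x-y|>r/\sqrt\epsilon$, and
$|G(x,y,t)|\le C\epsilon^{\theta/2}\eta_r(x-y)$ because $L=3\theta$. By \eqref{conv},
$$
\int_{\R^N}|\eta_\sigma(z-x)-\eta_\sigma(z-y)|\,|G(x,y,t)|\,dx\le C(\epsilon^{1/2}+\epsilon^{\theta/2})\eta_\sigma(z-y).
$$
The claim follows from (G$_+$) when $\epsilon$ is small. $\Box$\vspace{5pt}

In the setting of Theorem~\ref{T3} or Theorem~\ref{T4}~(c), let $u_1$ and $u_2$ be the two solutions. Set
$$
f:=F[u_1]+F[u_2]\ge0,\qquad\bar\nu:=\mu\otimes\delta_0+f\,dx\,dt,\qquad W(t):=S(t)\mu+\G f(t).
$$
Let $\nu$ be the restriction of $\bar\nu$ to $t<T/2$. Adding the two equations gives $u_1+u_2=P(\partial)W$. Hence
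\begin{equation}\label{W1}
r^n|\nabla^nP(\partial)W|\le C(t^{-b}f)^{1/p}.
\end{equation}
By Lemma~\ref{pos}, \eqref{ker}, and \eqref{conv},
\begin{equation}\label{W2}
\frac{c_0}2\,\eta_\sigma*\bar\nu_{<t}\le\eta_\sigma*W(t)\le\eta_\sigma*|W(t)|\le C\eta_\sigma*\bar\nu_{<t}
\qquad(\sigma\ge\Lambda_0r).
\end{equation}

\begin{lemma}\label{nec}
In either setting, if $\nu(\wh Q)\le M\sigma_Q^\beta$ for all cubes $Q$, then
$$
\|\phi_1\|_{X_T}+\|\phi_2\|_{X_T}+[\mu]_T\le C(1+M).
$$
\end{lemma}
{\bf Proof.}
Note that $\kappa>0$. Set $w(x,t):=[\eta_r*\nu_{<t}](x)$ for all $t>0$.

\emph{Step 1. Comparison of two scales.}
Fix a Schwartz function $\Phi$ whose Fourier transform $\wh\Phi$ equals $1$ near the origin.
For $\Lambda\ge\Lambda_0$, set $\Phi_\Lambda:=\Lambda^{-N}\Phi(\cdot/\Lambda)$.
Away from the origin, $\wh\eta$ is smooth and decays rapidly with all its derivatives.
So $\Psi:=\eta_{\Lambda_0}-\eta_{\Lambda_0}*\Phi_\Lambda$ is a Schwartz function, and $\wh\Psi=0$ near the origin.
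Since $P$ is elliptic, we can write
$$
\Psi=\sum_{|\alpha|=n}\partial^\alpha P(\partial)\Psi^\alpha,\qquad
\wh{\Psi^\alpha}(\xi):=\frac{(-i\xi)^\alpha\,\wh\Psi(\xi)}{P(i\xi)\sum_{|\alpha'|=n}\xi^{2\alpha'}},
$$
where the $\Psi^\alpha$ are Schwartz functions. In particular, $|\Psi^\alpha|\le C_\Lambda\eta$.
By \eqref{conv}, $|\eta_{\Lambda_0}*\Phi_\Lambda|\le C\eta_\Lambda$ with $C$ independent of $\Lambda$.
Dilating by $r$ and integrating by parts, we obtain
$$
\eta_{\Lambda_0r}*W(t)\le C\eta_{\Lambda r}*|W(t)|+C_\Lambda r^{n+\ell}\eta_r*|\nabla^nP(\partial)W(t)| .
$$
We apply \eqref{W2} to the first two terms, and \eqref{W1} and Jensen's inequality to the last.
Since $\eta_{\Lambda r}*\nu_{<t}\le w(\cdot,\Lambda^dt)$, \eqref{exp} gives
\begin{equation}\label{two}
\frac{r^\kappa}{t}w(y,t)^p\le C_0\frac{r^\kappa}{t}w(y,\Lambda^dt)^p+C_\Lambda[\eta_r*f(t)](y)
\qquad(0<t<T/2),
\end{equation}
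where $C_0$ is independent of $\Lambda$. Fix $\Lambda$ so that $C_0\Lambda^{-\kappa}\le1/2$.

\emph{Step 2. The measure $\nu$ satisfies \eqref{H1} and \eqref{H2} with $\gamma=C(1+M)$.}
Inequality \eqref{H1} follows from the hypothesis. Let $\sigma\le R$ and $t_0:=\min\{\sigma^d,T/2\}$, and write
$$
J_y(t_1,t_2):=\int_{t_1}^{t_2}r^\kappa w(y,t)^p\,\frac{dt}t .
$$
This is finite if $0<t_1<t_2<\infty$. Integrating \eqref{two} over $(\delta,t_0)$, we get
$$
J_y(\delta,t_0)\le\frac12J_y(\delta,\Lambda^dt_0)+C\int_0^{t_0}[\eta_r*f(t)](y)\,dt .
$$
Absorbing $\frac12J_y(\delta,t_0)$ into the left side and letting $\delta\to0$, we obtain
\begin{equation}\label{J}
J_y(0,\sigma^d)\le2J_y(t_0,\Lambda^d\sigma^d)+C\int_0^{t_0}[\eta_r*f(t)](y)\,dt .
\end{equation}
Let $E:=[\eta_\sigma*\nu_{<\Lambda^d\sigma^d}](x)$. By the hypothesis, $E\le CM\sigma^{\ell-a}$.
Since $t_0\ge\sigma^d/2$, we have $w(y,t)\le CE$ for $y\in B(x,\sigma)$ and $t_0<t<\Lambda^d\sigma^d$.
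So the first term on the right of \eqref{J} is at most $C\sigma^\kappa E^p\le CM^{p-1}E$.
By \eqref{conv}, the integral of the second term over $B(x,\sigma)$ is at most $C\sigma^NE$. Thus
$$
\int_{B(x,\sigma)}J_y(0,\sigma^d)\,dy\le C(1+M^{p-1})\sigma^NE .
$$
Now $\Theta_\nu(y,r)\le Cw(y,t)$, and $\sigma^NE$ is at most a constant times the integral on the right of \eqref{H2}.
This proves \eqref{H2}.

\emph{Step 3. Return to the data.}
Since $\mu\otimes\delta_0\le\nu$, Proposition~\ref{P}~(b) gives $[\mu]_T\le C\gamma$.
Write $S(t)\phi_i=u_i-v_i$, where $v_i:=P(\partial)\G F[u_i]$.
We have $r^n|\nabla^nu_i|\le(t^{-b}f)^{1/p}$. By \eqref{ker}, \eqref{conv}, and \eqref{low}, for $t<T$,
\begin{align*}
\A(r^n|\nabla^nv_i|)(t)
&\le\frac{Cr^n}{t}\int_{t/4}^{t/2}\int_0^s(s-\tau)^{-\frac{n+\ell}{d}}\eta_r*f(\tau)\,d\tau\,ds\\
&\le Cr^{-\ell}\eta_r*\nu_{<t/2}\le CV_\nu .
\end{align*}
Hence the first inequality in \eqref{mv} and Jensen's inequality yield
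$$
\omega_{\phi_i}\le C\A f+Ct^bV_\nu^p\qquad\mbox{in }\R^N\times(0,T).
$$
Here $\A f$ involves only the values of $f$ for $t<T/2$.
By \eqref{A} and Proposition~\ref{P}~(a), $\K\omega_{\phi_i}\le C(1+\gamma^{p-1})\K\nu$.
Proposition~\ref{P}~(b) then gives $[\omega_{\phi_i}]_T\le C\gamma(1+\gamma^{p-1})\le C(1+M)^p$. $\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T3}.}
We verify the hypothesis of Lemma~\ref{nec} by a differential inequality, as in the classical test function method.
Fix $x\in\R^N$ and a finite $\sigma\le R$. The function
$$
\zeta(t):=[\eta_{\Lambda_0\sigma}*\bar\nu_{<t}](x),\qquad0<t<\sigma^d,
$$
is finite, nondecreasing, and locally absolutely continuous. By \eqref{W1}, Jensen's inequality, and \eqref{W2},
$$
\zeta'(t)=[\eta_{\Lambda_0\sigma}*f(t)](x)\ge ct^b[\eta_{\Lambda_0\sigma}*|W(t)|^p](x)\ge ct^b\zeta(t)^p .
$$
Integration over $(\sigma^d/2,\sigma^d)$ gives $\zeta(\sigma^d/2)\le C\sigma^{-d(1+b)/(p-1)}=C\sigma^{-a}$.
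Given a cube $Q$, take $x\in Q$ and $\sigma=\min\{2^{1/d}\sigma_Q,R\}$.
We obtain $\nu(\wh Q)\le C\sigma_Q^{N-a}$, and Lemma~\ref{nec} applies. $\Box$\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T4}.}
Assertion (c) follows from Lemma~\ref{nec}. For (a) and (b), let $f_1:=F[u_1]$. Equation (I) gives
$$
r^n|\nabla^nS(t)\phi_1|\le(t^{-b}|f_1|)^{1/p}+U_{f_1}.
$$
By \eqref{exp} and \eqref{D1}, the right side is at most $C(M^{1/p}+M)r^{-a}$, which proves (a).
In case (b), we get $\omega_{\phi_1}\le C|f_1|+CM^{p-2}t^{-1}Z_{f_1}^2$.
Lemma~\ref{KTL} then gives $\omega_{\phi_1}(\wh Q)\le C(M+M^p)|Q|$. $\Box$\vspace{5pt}

\noindent{\bf Proof of Corollary~\ref{C1}.}
We first show that, if $\ell=0$, $a\ge0$, and $\phi$ is a signed measure, then
\begin{equation}\label{meas}
\|\phi\|_{X_T}\le C[\,|\phi|\,]_T .
\end{equation}
Let $\nu:=|\phi|\otimes\delta_0$. By \eqref{ker} and \eqref{low}, $\omega_\phi\le Ct^bV_\nu^p$.
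Proposition~\ref{P} gives first $\K\omega_\phi\le C[\nu]_T^{p-1}\K\nu$, and then $[\omega_\phi]_T\le C[\nu]_T^p$.

The existence statements now follow from Theorem~\ref{T1}.
The nonexistence statements follow from Theorem~\ref{T3}, applied to $(\phi_1,\phi_2)=(\phi,-\phi)$
and to $(\phi_1,\phi_2)=(\mu,0)$. $\Box$

\section{Applications}
\subsection{Comparison with earlier sufficient conditions}
Theorem~1.2 of \cite{IKO2} assumes that $n+\ell\ge1$ and that $\mu:=|\nabla^n\phi|$ satisfies
$\mu(B(x,\sigma))\le C\gamma\sigma^{N-a-n}$ for $\sigma<R$. Then
$$
|\nabla^nS(t)\phi|\le C\eta_r*\mu\le C\gamma r^{-a-n}.
$$
This gives $\|\phi\|_{X_T}\le C\gamma$ if $a<\ell$. If $a\ge\ell$, it gives
$$
\omega_\phi\le C\gamma^{p-1}\nu,\qquad\mbox{where }\nu:=t^{-1}r^{n+\ell}\eta_r*\mu .
$$
Since $n+\ell\ge1$, \eqref{conv} shows that $\nu(\wh Q)$ and $\nu(Q^+)$ are both comparable to
$\sigma_Q^{N+n+\ell}[\eta_{\sigma_Q}*\mu](x)$ for $x\in Q$. Hence
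$$
\sigma_Q^{-\beta(p-1)}\nu(\wh Q)^p\le C\gamma^{p-1}\nu(Q^+).
$$
Summing over subcubes gives $[\nu]_T\le C\gamma$, so again $\|\phi\|_{X_T}\le C\gamma$.

Theorems~1.3--1.5 of \cite{IKO2} concern $\ell=n=0$ and $b>-1$.
Their hypotheses are bounds on $|\phi|$ with a small constant $\gamma$, and the form of these bounds depends on the
equation only through $N$, $d$, $p$, and $b$. Given $\Gamma>1$, if $\gamma$ is small enough, these theorems apply to
$G=G_d$, $F=t^b|u|^p$, and the datum $\Gamma|\phi|$.
The supersolution estimate \cite[(3.6)]{IKO2} shows that the resulting solution is a solution in our sense.
By Corollary~\ref{C1}~(b) and \eqref{meas}, $\|\phi\|_{X_T}\le C\gamma_2/\Gamma$.
Thus, up to the size of the constant, all four hypotheses of \cite{IKO2} imply that of Theorem~\ref{T1}.

The inclusion is strict even for nonnegative functions. Let $N\ge2$ and $p=1+d/N$ in (S), so that $\beta=0$. Set
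$$
\phi(x):=\frac{\chi_{\{|x_1|<1/10\}}}{|x_1|\,\big|\log|x_1|\big|\,\big(\log\big|\log|x_1|\big|\big)^2}.
$$
Then $\int_Q\phi\,dx\le C\sigma_Q^{N-1}$, and hence $[\phi]_T\le CR^{N-1}$. So (S) is solvable for small $T$.
However, $\phi$ is not locally in $L(\log L)^\delta$ for any $\delta>0$,
so neither \cite[Theorem~1.5]{IKO2} nor \cite[Theorem~1.1]{IIK} applies.

For $d=2$ and $T=\infty$, the condition of \cite{DP} is equivalent to a trace inequality for $\omega_\phi$ and the
parabolic Riesz potential ${\mathbb I}_2$, whose kernel is $(|t|+|x|^2)^{-N/2}$ (see \cite[Section~2]{DP}).
Its dual form is
$$
\iint{\mathbb I}_2(\varphi\,\omega_\phi)^p\,dx\,dt\le\gamma^{p-1}\iint\varphi^p\,d\omega_\phi\qquad(\varphi\ge0).
$$
Take $\varphi=\chi_{\wh Q}$. On $(Q')^+$ the potential is at least $c\sigma_{Q'}^{-N}\omega_\phi(\wh{Q'})$,
so $[\omega_\phi]_\infty\le C\gamma$. Thus this condition also implies ours.

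\subsection{Semilinear parabolic equations}
For problem (S) we have $\ell=n=b=0$ and $a=d/(p-1)$. Corollary~\ref{C1}~(b) takes the following form.

\begin{theorem}\label{T5}
Let $d>0$, $p>1$, and $0<T\le\infty$, and let the initial datum be a nonnegative measure $\mu$. Consider the condition
$$
\sum_{Q'\in\D(Q)}\sigma_{Q'}^{d-N(p-1)}\mu(Q')^p\le\gamma^{p-1}\mu(Q)
\quad\mbox{for all cubes with }\sigma_Q\le T^{1/d}.
$$
With $\gamma=\gamma_1$ it is sufficient, and with $\gamma=\gamma_2$ it is necessary,
for the solvability of {\rm(S)} in $\Omega_T$. In particular, solvability implies, for $0<\sigma<T^{1/d}$,
$$
\mu(B(x,\sigma))\le C\sigma^{N-\frac d{p-1}},
$$
and, if $p=1+d/N$,
$$
\mu(B(x,\sigma))\le C\big[\log(e+T^{1/d}/\sigma)\big]^{-N/d}.
$$
\end{theorem}
{\bf Proof.}
Only the last bound needs comment. Let $Q_0\in\D(Q)$ with $\sigma_Q=2^i\sigma_{Q_0}\le R$.
By Proposition~\ref{P}, the restriction of $\mu$ to $Q_0$ satisfies \eqref{test} with a bounded constant.
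Since $\beta=0$, this gives $(i+1)\mu(Q_0)^p\le C\mu(Q_0)$. Take $i$ as large as possible. $\Box$\vspace{5pt}

The two bounds on balls extend the necessary conditions of \cite{HI,IKO1} to all $d>0$.
Hence the singularities admitted in \cite[Section~7.1]{IKO2} are optimal also when $d>2$ is not an even integer.

\subsection{Viscous Hamilton--Jacobi equations}
Consider $\partial_tu+(-\Delta)^{d/2}u=|\nabla u|^p$ with $d>1$ and $p>1$.
Here $\ell=0$, $n=m=1$, $b=-p/d$, $a=(d-p)/(p-1)$, and $\omega_\phi=|\nabla S(t)\phi|^p\,dx\,dt$.
By Theorems~\ref{T1} and \ref{T2}, a solution exists in $\Omega_T$ if the following quantity is small:
$$
\begin{array}{ll}
[\omega_\phi]_T&\mbox{if }p\le d,\vspace{3pt}\\
\sup_Q|Q|^{-1}\omega_\phi(\wh Q)&\mbox{if }p=d\ge2,\vspace{3pt}\\
\sup_{0<t<T}t^{\frac{d-1}{d(p-1)}}\|\nabla S(t)\phi\|_{L^\infty}&\mbox{if }p>d.
\end{array}
$$
Exclude the case $p=d<2$, and use the second quantity if $p=d\ge2$.
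By Theorem~\ref{T4}, the quantity is then finite if and only if, for some $\epsilon>0$,
both $\epsilon\phi$ and $-\epsilon\phi$ give solutions with $|\nabla u|^p\in Y_T$.

\subsection{Nonlinear parabolic equations with $\ell>0$}
Consider $\partial_tu+(-\Delta)^{d/2}u=P(\partial)(|u|^{p-1}u)$ with $1\le\ell<d$.
Here $n=b=0$ and $a=(d-\ell)/(p-1)$, so $a<\ell$ exactly when $p>d/\ell$.
In that range, the Morrey condition of \cite[Theorem~7.3]{IKO2} can be replaced by the smallness of the Besov type norm
$\sup_{0<t<T}t^{a/d}\|S(t)\phi\|_{L^\infty}$.
If $p=d/\ell\ge2$, it can be replaced by a small Carleson bound on $|S(t)\phi|^p\,dx\,dt$.
By Theorem~\ref{T4}, the finiteness of these quantities is necessary for solutions with $|u|^p\in Y_T$.
For the remaining exponents, it suffices that $[\,|S(t)\phi|^p\,dx\,dt\,]_T$ be small.

\end{document}
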